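# The nonhomogeneous Navier–Stokes–Cahn–Hilliard system with vacuum and logarithmic potential: strong solutions and weak–strong uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonhomogeneous incompressible Navier–Stokes–Cahn–Hilliard system with concentration-dependent viscosity and either the Flory–Huggins or the Landau potential. The initial density is only bounded and may vanish. We construct strong solutions for large data, globally in two dimensions and locally in three, and prove that they are unique among all finite-energy weak solutions. For the Flory–Huggins potential in two dimensions, we also prove instantaneous strict separation from the pure phases, including in the vacuum region. The construction uses the time-independent chemical residual of Li, Yin and Zheng, placed in material coordinates.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a smooth bounded connected domain. We consider

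$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\qquad \operatorname{div}u=0,\\
\rho(u_t+u\cdot\nabla u)-\operatorname{div}(\nu(\phi)Du)+\nabla P=-\operatorname{div}(\nabla\phi\otimes\nabla\phi),\\
\rho(\phi_t+u\cdot\nabla\phi)=\Delta\mu,\\
\rho\mu=-\Delta\phi+\rho\Psi'(\phi),
\end{cases}\tag{1.1}
$$

with $u=0$ and $\partial_{\mathbf n}\phi=\partial_{\mathbf n}\mu=0$ on $\partial\Omega$. Here $Du$ is the symmetric gradient, and $\nu$ is Lipschitz with $0<\nu_*\le\nu\le\nu^*$. We call the last two equations the *phase equations*, and the last one the *chemical relation*. We assume:

**(P)** $\Psi\in C^2(I)$ is bounded below on $I=(-\ell,\ell)$, $0<\ell\le\infty$. Moreover $\Psi'(s)=f(s)-\kappa s$, where $\kappa\ge0$ and $f:I\to\mathbb R$ is an odd increasing bijection.

This covers the Landau potential $\frac14(s^2-1)^2$ and the Flory–Huggins potential

$$
\Psi(s)=\tfrac\theta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big]-\tfrac\kappa2s^2,\qquad \theta>0. \tag{1.2}
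$$

In the chemical relation it is understood that $\phi\in I$ a.e. on $\{\rho>0\}$, and that $\rho\Psi(\phi)=\rho\Psi'(\phi)=0$ on $\{\rho=0\}$.

### Previous results

- Giorgini and Temam [GT] assumed $0<\rho_*\le\rho_0\le\rho^*$. They constructed weak solutions for both potentials. They constructed strong solutions, global for $d=2$ and local for $d=3$, for the Landau potential.
- Jiang, Wu and Xu [JWX] proved uniqueness within that class of strong solutions. Nie, Fang and Guo [NFG] obtained global three-dimensional solutions for small data. Both papers assume the Landau potential and $\inf\rho_0>0$.
- Fang, Duan and Guo [FDG] allowed vacuum for shear-thickening fluids, with power-law exponent at least $5/2$ and the Landau potential. They did not obtain uniqueness.
- The preprint [W], on a stochastic anisotropic variant, contains a two-dimensional stability argument in material coordinates for bounded positive densities.
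- Li, Yin and Zheng [LYZ] proved local well-posedness with vacuum for the *compressible* system, with the Landau potential, constant viscosity, $\rho_0\in W^{1,q}$, and compatibility conditions on the momentum and phase equations. They record that the multidimensional vacuum problem for (1.1), raised in [GT], is open.

### Results

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, $\|\cdot\|_p$ for the $L^p$ norm, and $L^pX$ for $L^p(0,T;X)$. Set
$$V=\{v\in H^1_0:\operatorname{div}v=0\},\qquad H^2_N=\{w\in H^2:\partial_{\mathbf n}w=0\}.$$

The data are **admissible** if
$$0\le\rho_0\le\rho^*,\qquad M:=\int\rho_0>0,\qquad u_0\in V,\qquad \phi_0\in H^2_N,$$
and
$$\rho_0\mu_0=-\Delta\phi_0+\rho_0\Psi'(\phi_0)\quad\text{for some }\mu_0\in H^1.\tag{1.3}$$
For the Landau potential and $\inf\rho_0>0$, these are the data for strong solutions in [GT]. Put $m=M^{-1}\int\rho_0\phi_0\in I$ and
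$$\sigma=\nabla\phi\otimes\nabla\phi,\qquad E_{\rm ph}=\tfrac12\|\nabla\phi\|^2+\int\rho\Psi(\phi),\qquad E=\tfrac12\|\sqrt\rho u\|^2+E_{\rm ph}.$$
Let $E_0$ be the energy of the data.

A **weak solution** on $[0,T]$ has
$$0\le\rho\in L^\infty,\quad \sqrt\rho u\in L^\infty L^2,\quad u\in L^2V,\quad \phi\in L^\infty H^1\cap L^2H^2_N,\quad \mu\in L^2H^1,$$
and satisfies the chemical relation a.e. For all $\eta\in C^1_c([0,T)\times\overline\Omega)$ and $w\in C_c^1([0,T);V)$ it satisfies

$$
\begin{aligned}
&\iint\rho(\eta_t+u\cdot\nabla\eta)=-\int\rho_0\eta(0),\\
&\iint\big[\rho\phi(\eta_t+u\cdot\nabla\eta)-\nabla\mu\cdot\nabla\eta\big]=-\int\rho_0\phi_0\eta(0),\\
&\iint\big[\rho u\cdot(w_t+u\cdot\nabla w)-\nu(\phi)Du:Dw+\sigma:\nabla w\big]=-\int\rho_0u_0\cdot w(0).
\end{aligned}
$$

Finally, $E(t)+\int_0^t\int(\nu(\phi)|Du|^2+|\nabla\mu|^2)\le E_0$ for a.e. $t$.

A weak solution is **strong** if $\phi(0)=\phi_0$ and

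$$\phi\in L^\infty W^{2,6},\quad \phi_t\in L^2H^1,\quad \mu\in L^\infty H^1\cap L^2W^{2,6},\quad f(\phi)\in L^2L^\infty,\tag{R1}$$

$$
\begin{gathered}
u\in L^\infty V\cap L^2H^2\cap L^1W^{2,q}\quad(2\le q<6),\\
\sqrt\rho u_t\in L^2L^2,\qquad \sqrt t\,u\in L^\infty H^2,\qquad \sqrt t\,u_t\in L^2V.
\end{gathered}\tag{R2}
$$

Then (1.1) holds a.e. with a suitable pressure. In the following theorems we assume (P) and admissible data.

**Theorem A (existence).**

1. If $d=2$, there is a global strong solution, and $\|u\|_{H^1}+\|\phi\|_{W^{2,6}}+\|\mu\|_{H^1}\in L^\infty(0,\infty)$.
2. If $d=3$, there is a strong solution on some interval $[0,T_0]$.
3. Let $d=3$ and let $\Psi_c$ be the convex envelope of $\Psi$. For every $L$ there is $\varepsilon=\varepsilon(L,\Omega,\nu,\Psi,\rho^*,M,m)>0$ such that the solution is global if $\|\nabla u_0\|+\|\nabla\mu_0\|\le L$ and $E_0\le M\Psi_c(m)+\varepsilon$.

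**Theorem B (weak–strong uniqueness).** Let $d=2,3$. Every weak solution on $[0,T]$ satisfies (R1). If a strong solution exists on $[0,T]$, every weak solution with the same data coincides with it, also in the vacuum region. In particular, for $d=2$ there is exactly one weak solution.

**Theorem C (strict separation).** Let $d=2$ and let $\Psi$ be given by (1.2). For every $\tau>0$ there is $\delta>0$ such that $|\phi|\le1-\delta$ on $[\tau,\infty)\times\overline\Omega$.

Theorems A and B settle the vacuum problem for (1.1). To our knowledge, the Flory–Huggins case of Theorem A and Theorems B and C are new in this generality even when $\inf\rho_0>0$. We do not claim large-data global regularity of the velocity, or uniform strict separation, in three dimensions.

### Method

The idea we take from [LYZ] is to add a vanishing, time-independent residual to the chemical relation. It restores compatibility of the approximate data and disappears under time differentiation.

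We make the residual constant along particle paths, as the density is. Differentiation along the flow then produces no derivative of either, and the singular part of $\Psi$ enters only through its monotonicity. A single residual absorbs the errors from lifting the density, truncating the potential and projecting the data.

This gives (R1) for every velocity in $L^2V$, a density-weighted counterpart of a result of Abels, Garcke and Giorgini [AGG]. For the velocity we use Desjardins' logarithmic inequality [D] and time weights as in [L, DM]. Uniqueness combines material coordinates, as in [DM, JWX], with a relative energy argument that measures the density difference in a negative norm, as in [CSV, HSWZ].

## 2. Preliminaries

Constants may depend on $\Omega,\nu,\Psi,\rho^*,M,m$, but never on $\inf\rho_0$. If $0\le\rho\le\rho^*+1$ and $\int\rho\ge M$, Poincaré's inequality gives
$$\|w\|_{H^1}\le C\Big(\|\nabla w\|+\Big|\int\rho w\Big|\Big).\tag{2.1}$$

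**Transport.** We use the following facts from [DL], applied after extending $v$ by zero. For $v\in L^2V$, the continuity equation with datum $\rho_0$ has a unique bounded weak solution $\rho[v]$. It satisfies $0\le\rho[v]\le\rho^*$ and has mass $M$. The map $v\mapsto\rho[v]$ is continuous from $L^2V$ to $C([0,T];L^p)$ for $p<\infty$. By density, $\rho=\rho[v]$ satisfies
$$\frac d{dt}\int\rho h=\int\rho(h_t+v\cdot\nabla h)\qquad\text{if } h\in L^2W^{1,6/5},\ h_t\in L^1L^1.\tag{2.2}$$
If also $v\in L^1W^{2,q}$ with $q>d$, its flow $X(t)$ is a volume-preserving $C^1$ diffeomorphism of $\overline\Omega$, and $\rho[v]\circ X=\rho_0$.

**Compositions.** Let $X_1,X_2:\Omega\to\Omega$ preserve measure. For $6/5\le p<\infty$ and $1/r=1/p+1/6$,
$$\|h\circ X_1-h\circ X_2\|_r\le C\|h\|_{W^{1,p}}\|X_1-X_2\|_6.\tag{2.3}$$
Indeed, extend $h$ to $\mathbb R^d$. For $x,y$ outside a null set,
$$|h(x)-h(y)|\le C|x-y|\big(\mathcal M|\nabla h|(x)+\mathcal M|\nabla h|(y)\big),$$
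where $\mathcal M$ is the maximal operator; see [CD]. Hölder's inequality and the maximal theorem give (2.3).

**Uniform Gronwall lemma** [T, Ch. III, Lemma 1.1]. Suppose $y'\le gy+h$, with $y,g,h\ge0$. If the integrals of $g,h,y$ over $(t-r,t)$ are at most $a_1,a_2,a_3$, then $y(t)\le(a_3/r+a_2)e^{a_1}$.

**Truncation.** Let $f_k=\max(-k,\min(f,k))$, extended by $\pm k$ outside $I$. It is Lipschitz and nondecreasing. Uniformly in $k$,
$$|f_k(s)|\le C_1f_k(s)(s-m)+C_2,\tag{2.4}$$
and the same holds for $f$ on $I$. To see this, fix $b\in(|m|,\ell)$. For $|s|\ge b$ we have $f_k(s)(s-m)\ge(b-|m|)|f_k(s)|$. For $|s|\le b$ all terms are bounded.

**Lemma 2.1.** Let $0\le\rho\le\rho^*$ and $\int\rho=M$. Suppose $\phi\in H^2_N$ and $\mu\in H^1$ satisfy the chemical relation, and $\int\rho\phi=Mm$. Put $g=\mu+\kappa\phi$.

- (a) $\|f(\phi)\|_{L^p(\rho\,dx)}\le\|g\|_{L^p(\rho\,dx)}$ for $2\le p\le6$.
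- (b) If $g\in L^\infty$, then $|\phi|\le f^{-1}(\|g\|_\infty)$ throughout $\Omega$.
- (c) $\|\Delta\phi\|^2\le\rho^*\|\nabla\phi\|\|\nabla g\|$.
- (d) If $\|\nabla\phi\|\le K$, then $\|\mu\|_{H^1}+\|\phi\|_{W^{2,6}}\le C_K(1+\|\nabla\mu\|)$.

*Proof.* The relation reads $-\Delta\phi+\rho f(\phi)=\rho g$.

(a) Test with $|f_k(\phi)|^{p-2}f_k(\phi)$. The gradient term is nonnegative, so $\int\rho|f_k(\phi)|^p\le\int\rho|g||f_k(\phi)|^{p-1}$. Apply Hölder's inequality and let $k\to\infty$.

(b) With $b=f^{-1}(\|g\|_\infty)$, testing with $(\phi-b)_+$ gives
$$\|\nabla(\phi-b)_+\|^2+\int\rho(f(\phi)-g)(\phi-b)_+=0.$$
Both terms are nonnegative. Thus $(\phi-b)_+$ is constant and vanishes a.e. on $\{\rho>0\}$, so it is zero. The lower bound is symmetric.

(c) Test $-\Delta\phi=\rho(g-f(\phi))$ with $g-f_k(\phi)$. Letting $k\to\infty$ and using (a), we get $\int\rho(g-f(\phi))^2\le(\nabla\phi,\nabla g)$.

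(d) Test with $\phi-m$. Since $\int\rho(\phi-m)=0$, we may subtract from $g$ its mean, which gives
$$\int\rho f(\phi)(\phi-m)\le C\|\nabla g\|\|\nabla\phi\|.$$
By (2.4), $|\int\rho g|=|\int\rho f(\phi)|\le C_K(1+\|\nabla\mu\|)$. Now (2.1) bounds $\phi$, $g$ and $\mu$ in $H^1$. Part (a) with $p=6$ and Neumann regularity bound $\phi$ in $W^{2,6}$. ∎

## 3. The phase equations in material coordinates

Let $X$ be the flow of a velocity $v\in L^2V\cap L^1W^{2,q}$, $q>d$. Put $J=\nabla X$ and $G=J^{-1}J^{-T}$. Since $J_t=(\nabla v\circ X)J$,
$$G(0)=\mathrm{Id},\qquad G_t=-2J^{-1}(Dv\circ X)J^{-T}.\tag{3.1}$$
Write $\dot\phi=\phi_t+v\cdot\nabla\phi$, so that $\partial_t(\phi\circ X)=\dot\phi\circ X$. Set
$$a(\psi,\chi)=(G\nabla\psi,\nabla\chi),\qquad a'(\psi,\chi)=(G_t\nabla\psi,\nabla\chi).$$
In this section $\phi,\mu$ denote the functions composed with $X$. The phase equations become, for all $\chi\in H^1$ and a.e. $t$,
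$$(\rho_0\phi_t,\chi)+a(\mu,\chi)=0,\qquad (\rho_0\mu,\chi)=a(\phi,\chi)+(\rho_0\Psi'(\phi),\chi).\tag{3.2}$$
We use the notation
$$w^h(t)=w(t+h),\qquad w_h(t)=\frac1h\int_t^{t+h}w,\qquad \partial^hw=\frac{w^h-w}{h}=\partial_tw_h.$$

**Proposition 3.1.** Let $G\in C^1([0,T];L^\infty)$ be symmetric and uniformly positive definite, with $G(0)=\mathrm{Id}$. Then (3.2) has a solution with $\phi(0)=\phi_0$ and
$$\phi\in H^1(0,T;H^1),\qquad \mu\in L^\infty H^1,\qquad \sqrt{\rho_0}f(\phi)\in L^\infty L^2.$$
It satisfies $a(\mu,\mu)\le\|\nabla\mu_0\|^2+Ct$ a.e., with $C$ depending on $G$, $T$ and the data. In the sense of distributions on $(0,T)$,
$$\tfrac12\tfrac d{dt}a(\mu,\mu)+a(\phi_t,\phi_t)\le\tfrac12a'(\mu,\mu)-a'(\phi,\phi_t)-\kappa a(\mu,\phi_t).\tag{3.3}$$

*Proof.* **Step 1: the residual.** Let $Z_N$ be the span of the first $N$ Neumann eigenfunctions, including the constants. Let $\phi_0^N,\mu_0^N$ be the $L^2$ projections of $\phi_0,\mu_0$ onto $Z_N$. Put $\rho^N=\rho_0+1/N$ and
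$$R_{k,N}=\rho^N\mu_0^N+\Delta\phi_0^N-\rho^N\big(f_k(\phi_0^N)-\kappa\phi_0^N\big).$$
We seek $\phi(t),\mu(t)\in Z_N$ with $\phi(0)=\phi_0^N$ and, for all $\chi\in Z_N$,

$$
\begin{aligned}
&(\rho^N\phi_t,\chi)+a(\mu,\chi)=0,\\
&(\rho^N\mu,\chi)=a(\phi,\chi)+\big(\rho^N(f_k(\phi)-\kappa\phi)+R_{k,N},\chi\big).
\end{aligned}\tag{3.4}
$$

The mass matrix is invertible. Eliminating $\mu$ gives a globally Lipschitz ODE, so there is a solution on $[0,T]$ with $\phi$ of class $C^1$ and $\mu$ Lipschitz in time. The choice of $R_{k,N}$ gives $\mu(0)=\mu_0^N$. Hence $\|\nabla\mu(0)\|\le\|\nabla\mu_0\|$ for all $k,N$.

Differentiate the second equation in time, which removes the residual, and test it with $\phi_t$. Test the first equation with $\mu_t$ and with $\phi_t$. Since $\partial_t[f_k(\phi)]\,\phi_t\ge0$, we obtain (3.3) for the approximation. Young's inequality then gives
$$\tfrac d{dt}a(\mu,\mu)+a(\phi_t,\phi_t)\le C(\|\nabla\mu\|^2+\|\nabla\phi\|^2).$$
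We also have $\frac d{dt}\|\nabla\phi\|^2\le2\|\nabla\phi\|\|\nabla\phi_t\|$ and $\int\rho^N\phi_t=0$. By Gronwall's lemma and (2.1), uniformly in $k,N$,
$$\|\phi\|_{H^1(0,T;H^1)}\le C,\qquad a(\mu,\mu)\le\|\nabla\mu_0\|^2+Ct.\tag{3.5}$$

**Step 2: $N\to\infty$.** Since $\phi_0^N\to\phi_0$ in $H^2$, (1.3) gives
$$R_{k,N}\to\rho_0r_k\ \text{ in }L^2,\qquad r_k=f(\phi_0)-f_k(\phi_0).$$
Taking $\chi=1$ in (3.4) bounds $\int\rho^N\mu$ for fixed $k$. Along a subsequence, $\phi$ converges in $C([0,T];L^2)$ and weakly in $H^1(0,T;H^1)$, while $\mu$ converges weakly-$*$ in $L^\infty H^1$. The limit $(\phi_k,\mu_k)$ satisfies (3.5), the first equation of (3.2), $\int\rho_0\phi_k=Mm$, and
$$a(\phi_k,\chi)+(\rho_0f_k(\phi_k),\chi)=(\rho_0(\mu_k+\kappa\phi_k-r_k),\chi).$$

**Step 3: $k\to\infty$.** Lemma 2.1(a), applied to the data, shows that $r_k\to0$ in $L^2(\rho_0\,dx)$. We use three test functions in the last equation.

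- The choice $\chi=\phi_k-m$, with (2.4), bounds $\int\rho_0|f_k(\phi_k)|$ as in Lemma 2.1(d).
- The choice $\chi=1$, with (2.1), then bounds $\mu_k$ in $L^\infty H^1$.
- The choice $\chi=f_k(\phi_k)$ bounds $\sqrt{\rho_0}f_k(\phi_k)$ in $L^\infty L^2$.

These bounds are uniform in $k$. Extract limits as before, with $\phi_k\to\phi$ a.e. At points where $\phi\notin I$ we have $|f_k(\phi_k)|\to\infty$. By Fatou's lemma, $\phi\in I$ a.e. on $\{\rho_0>0\}$. Hence $\sqrt{\rho_0}f_k(\phi_k)\to\sqrt{\rho_0}f(\phi)$ a.e. and weakly in $L^2L^2$. This proves (3.2) and (3.5) for the limit.

**Step 4: inequality (3.3) for the limit.** Put $\xi=\partial^h\phi$ and $\omega=\partial^h\mu$. Take the difference quotient of the chemical relation and test it with $\xi$. By monotonicity of $f$,
$$(\rho_0\omega,\xi)\ge a(\xi,\xi)+(\partial^hG\,\nabla\phi^h,\nabla\xi)-\kappa(\rho_0\xi,\xi).$$
Averaging the first equation over $(t,t+h)$ and testing it with $\omega=\partial_t\mu_h$ gives
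$$(\rho_0\xi,\omega)=-\tfrac12\tfrac d{dt}a(\mu_h,\mu_h)+\tfrac12a'(\mu_h,\mu_h)-(e_h,\nabla\omega),$$
where $e_h=(G\nabla\mu)_h-G\nabla\mu_h$. Since $\|e_h\|\le Ch$, the last term is bounded by $C\|\nabla\mu^h-\nabla\mu\|$, which tends to zero in $L^1_{\rm loc}(0,T)$. Combine the two relations, let $h\to0$, and use $(\rho_0\phi_t,\phi_t)=-a(\mu,\phi_t)$. ∎

**Lemma 3.2.** Let $G_1,G_2$ be symmetric, bounded and uniformly positive definite, with $\partial_tG_1\in L^1L^\infty$. Let $(\phi_i,\mu_i)\in H^1(0,T;H^1)\times L^2H^1$ solve (3.2) with $G=G_i$, with the same $\rho_0$ and the same initial phase. Then, with $\delta G=G_1-G_2$,
$$\int_0^t\|\phi_1-\phi_2\|_{H^1}^2\le C\int_0^t\big(\|\delta G\nabla\phi_2\|^2+\|\delta G\nabla\mu_2\|^2\big).$$

*Proof.* Put $\psi=\phi_1-\phi_2$, so that $\int\rho_0\psi=0$. Let $z(t)$ be the mean-zero solution of $a_1(z,\chi)=(\rho_0\psi,\chi)$ for all $\chi\in H^1$. It is absolutely continuous in time, and
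$$\tfrac12\tfrac d{dt}a_1(z,z)=(\rho_0\psi_t,z)-\tfrac12a_1'(z,z).$$
The equations and the monotonicity of $f$ give

$$
\begin{aligned}
(\rho_0\psi_t,z)&=-(\rho_0\psi,\mu_1-\mu_2)-(\delta G\nabla\mu_2,\nabla z),\\
(\rho_0\psi,\mu_1-\mu_2)&\ge a_1(\psi,\psi)+(\delta G\nabla\phi_2,\nabla\psi)-\kappa a_1(z,\psi).
\end{aligned}
$$

Therefore
$$\tfrac d{dt}a_1(z,z)+a_1(\psi,\psi)\le C(1+\|\partial_tG_1\|_\infty)a_1(z,z)+C\|\delta G\nabla\phi_2\|^2+C\|\delta G\nabla\mu_2\|^2.$$
Since $z(0)=0$, Gronwall's lemma and (2.1) finish the proof. ∎

## 4. The phase equations for a finite-energy velocity

We return to Eulerian variables. Let $V_n$ be the span of the first $n$ eigenfunctions of the Stokes operator $A$, and let $P_n$ be the orthogonal projection onto $V_n$.

**Proposition 4.1.** Let $v\in L^2V$ and $\rho=\rho[v]$. The phase equations with velocity $v$ and admissible data have exactly one weak solution
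$$(\phi[v],\mu[v])\in(L^\infty H^1\cap L^2H_N^2)\times L^2H^1.$$
It satisfies $\phi(0)=\phi_0$ and (R1), with bounds depending only on $T$, the data and $\|v\|_{L^2V}$. For a.e. $t$,
$$E_{\rm ph}(t)+\int_0^t\|\nabla\mu\|^2=E_{\rm ph}(0)-\int_0^t(\sigma,\nabla v).\tag{4.1}$$
The map $v\mapsto\phi[v]$ is continuous from $L^2V$ to $C([0,T];C^1(\overline\Omega))$.

*Proof.* **Uniqueness.** Let $\psi=\phi_1-\phi_2$ be the difference of two solutions, so that $\int\rho\psi=0$. Let $z$ be the mean-zero Neumann solution of $-\Delta z=\rho\psi$. The weak formulation gives $z\in H^1(0,T;H^1)$, $z(0)=0$, and

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\nabla z\|^2&=(\rho\psi v,\nabla z)-(\rho\psi,\mu_1-\mu_2)\\
&\le C\|\psi\|_6\|v\|_3\|\nabla z\|-\|\nabla\psi\|^2+\kappa(\nabla z,\nabla\psi)\\
&\le-\tfrac12\|\nabla\psi\|^2+C(1+\|\nabla v\|^2)\|\nabla z\|^2.
\end{aligned}
$$

Thus $\psi=0$. The equations then give $\nabla(\mu_1-\mu_2)=0$ and $\rho(\mu_1-\mu_2)=0$, so $\mu_1=\mu_2$.

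**Energy identity.** For a solution satisfying (R1), test the two equations with $\mu$ and $\dot\phi\in L^2H^1$, respectively. This gives
$$-\|\nabla\mu\|^2=\tfrac12\tfrac d{dt}\|\nabla\phi\|^2+(\sigma,\nabla v)+(\rho\Psi'(\phi),\dot\phi).$$
Apply (2.2) to $h=\int_0^\phi f_k-\frac\kappa2\phi^2$, integrate in time, and let $k\to\infty$ by monotone and dominated convergence. This identifies the last term as $\frac d{dt}\int\rho\Psi(\phi)$ and proves (4.1).

**Existence for $v\in C([0,T];V_n)$.** Proposition 3.1 gives a solution with $\phi,\mu\in L^\infty H^1$ and $\dot\phi\in L^2H^1$. Neumann regularity, Lemma 2.1 and $\Delta\mu=\rho\dot\phi\in L^2L^6$ give (R1). We show that the bounds depend on $v$ only through $\|v\|_{L^2V}$.

For $w\in H^2_N$ we have $\|\nabla w\|_4^2\le C\|\nabla w\|^{1/2}\|\Delta w\|^{3/2}$. By Lemma 2.1(c),

$$
\begin{aligned}
|(\sigma,\nabla v)|&\le C\|\nabla v\|\|\nabla\phi\|^{5/4}(\|\nabla\mu\|+\|\nabla\phi\|)^{3/4}\\
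&\le\tfrac12\|\nabla\mu\|^2+C(1+\|\nabla v\|^2)\|\nabla\phi\|^2.
\end{aligned}
$$

Since $\Psi$ is bounded below, (4.1) and Gronwall's lemma give $\sup_t\|\nabla\phi\|\le K$.

By (3.1), inequality (3.3) becomes
$$\tfrac12\tfrac d{dt}\|\nabla\mu\|^2+\|\nabla\dot\phi\|^2\le-(Dv\nabla\mu,\nabla\mu)+2(Dv\nabla\phi,\nabla\dot\phi)-\kappa(\nabla\mu,\nabla\dot\phi).$$
We have $\|\Delta\mu\|^2\le\rho^*\int\rho\dot\phi^2\le\rho^*\|\nabla\mu\|\|\nabla\dot\phi\|$, and hence
$$\|\nabla\mu\|_4^2\le C\|\nabla\mu\|^{5/4}\|\nabla\dot\phi\|^{3/4}.$$
Lemma 2.1(d) gives $\|\nabla\phi\|_\infty\le C_K(1+\|\nabla\mu\|)$. By Young's inequality,
$$\tfrac d{dt}\|\nabla\mu\|^2+\|\nabla\dot\phi\|^2\le C_K\|\nabla v\|^2(1+\|\nabla\mu\|^2)+C_K\|\nabla\mu\|^2.\tag{4.2}$$
By Proposition 3.1, the essential upper limit of $\|\nabla\mu\|$ at $t=0$ is at most $\|\nabla\mu_0\|$. So Gronwall's lemma applies to the integrated form of (4.2). Since $\int\rho\dot\phi=0$, we also have
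$$\|\dot\phi\|_{H^1}\le C\|\nabla\dot\phi\|,\qquad \|\phi_t\|_{H^1}\le C\|\nabla\dot\phi\|+C\|\nabla v\|\|\phi\|_{W^{2,6}}.\tag{4.3}$$
Together with Lemma 2.1, this bounds every norm in (R1).

**General $v$.** Take $v_j\in C([0,T];V_j)$ converging to $v$ in $L^2V$. By the Aubin–Lions lemma, a subsequence of $\phi[v_j]$ converges in $C([0,T];C^1(\overline\Omega))$. The densities converge strongly, and the remaining quantities in (R1) converge weakly. The limit of $f(\phi[v_j])$ is identified as in Step 3 of Proposition 3.1. The limit is therefore a solution with the same bounds. The same compactness argument, together with uniqueness, proves continuity of $v\mapsto\phi[v]$. ∎

## 5. The momentum equation and the proof of Theorem A

Let $\phi\in L^\infty W^{2,6}$ with $\phi_t\in L^2H^1$. Denote by $\mathrm{NS}[\phi]$ the first two lines of (1.1). A *weak solution* $(\rho,u)$ of $\mathrm{NS}[\phi]$ is defined as in Section 1, with the energy inequality replaced by
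$$\tfrac12\|\sqrt\rho u(t)\|^2+\int_0^t\!\!\int\nu(\phi)|Du|^2\le\tfrac12\|\sqrt{\rho_0}u_0\|^2+\int_0^t(\sigma,\nabla u).\tag{5.1}$$
It is *strong* if it satisfies (R2). We prove the following result together with Theorem A.

**Proposition 5.1.** For such a prescribed $\phi$, and for $0\le\rho_0\le\rho^*$ with positive mass and $u_0\in V$, problem $\mathrm{NS}[\phi]$ has a strong solution on some interval $[0,\tau]$.

### Step 1: approximate solutions

Given $v\in C([0,T];V_n)$, put $\rho=\rho[v]$. For Theorem A take $\phi=\phi[v]$; for Proposition 5.1 take the prescribed $\phi$. Let $u=\mathcal Tv$ solve the linear ODE
$$\big((\rho+\tfrac1n)u_t+\rho v\cdot\nabla u,w\big)+(\nu(\phi)Du,Dw)=(\sigma,\nabla w),\quad w\in V_n,\tag{5.2}$$
with $u(0)=P_nu_0$. By Proposition 4.1, $\mathcal T$ is continuous on $C([0,T];V_n)$. It maps bounded sets to bounded subsets of $C^1([0,T];V_n)$, so it is compact. By (2.2),
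$$\tfrac12\tfrac d{dt}\int(\rho+\tfrac1n)|u|^2+\int\nu(\phi)|Du|^2=(\sigma,\nabla u).\tag{5.3}$$

Suppose $v=\lambda\mathcal Tv$ with $0\le\lambda\le1$. For prescribed $\phi$, (5.3) bounds $v$. In the coupled case, add $\lambda$ times the integral of (5.3) to (4.1). The capillary terms cancel. This bounds $\lambda\|u\|^2/n$, and hence $\|v\|^2\le\lambda\|u\|^2$, independently of $\lambda$. Schaefer's theorem gives a fixed point $u=u_n$.

The fixed points satisfy
$$\|\sqrt\rho u\|_{L^\infty L^2}+\|u\|_{L^2V}+\|\phi\|_{L^\infty W^{2,6}}+\|\phi_t\|_{L^2H^1}\le K,\tag{5.4}$$
uniformly in $n$. For prescribed $\phi$ this follows from (5.3). In the coupled case, the energy identity with $\lambda=1$ bounds
$$\sup_t(\|\sqrt\rho u\|+\|\nabla\phi\|)\quad\text{and}\quad\int_0^T(\|\nabla u\|^2+\|\nabla\mu\|^2).$$
Apply Gronwall's lemma to (4.2), treating its last term as an integrable source. Then Lemma 2.1(d) and (4.3) give (5.4) and a bound for $\mu$ in $L^\infty H^1$. In the coupled case these bounds are **independent of $T$**. For large $n$ they are controlled by upper bounds for $E_0$ and $\|\nabla\mu_0\|$.

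### Step 2: the $H^1$ estimate

Constants may now depend on $K$. Put
$$Y=C_0+\int\nu(\phi)|Du|^2-2(\sigma,\nabla u),\qquad B=\int(\rho+\tfrac1n)|u_t|^2,$$
$$S=\|u\|_{H^2},\qquad \gamma=\|\phi_t\|_{H^1}^2.$$
Choose $C_0$ so that $e+c\|\nabla u\|^2\le Y\le C(1+\|\nabla u\|^2)$. Let $\Theta=Y^2\log Y$ if $d=2$, and $\Theta=Y^3$ if $d=3$. We claim that
$$\|\sqrt\rho\,u\cdot\nabla u\|^2\le C\Theta^{1/2}S.\tag{5.5}$$
For $d=3$, use $\|u\|_6^2\|\nabla u\|_3^2\le CY^{3/2}S$. For $d=2$, interpolate between $\|\sqrt\rho u\|\le K$ and $\|u\|_p\le C\sqrt p\,\|\nabla u\|$. For $p\ge4$ this gives
$$\|\sqrt\rho u\|_4^4\le C(pY)^{p/(p-2)}.$$
The choice $p=3+\log Y$ yields Desjardins' bound $\|\sqrt\rho u\|_4^4\le CY\log Y$. Since $\|\nabla u\|_4^2\le CY^{1/2}S$, (5.5) follows.

Next write $Au=-\Delta u+\nabla\pi$ with $\int\pi=0$. As in [GMT],
$$\|\pi\|\le C\|\nabla u\|^{1/2}S^{1/2}.$$
Indeed, if $\zeta\in H_N^2$ solves $\Delta\zeta=\pi$, then
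$$\|\pi\|^2=-(\Delta u,\nabla\zeta)=(\nabla u,\nabla^2\zeta)-\int_{\partial\Omega}\partial_{\mathbf n}u\cdot\nabla\zeta,$$
and the trace inequality gives the bound. Writing $\nu$ for $\nu(\phi)$, we have
$$(-\operatorname{div}(\nu Du),Au)=\tfrac12\int\nu|Au|^2+\tfrac12(\pi\nabla\nu,Au)-(Du\nabla\nu,Au).$$
Both $\|\nabla\nu\|_\infty$ and $\|\operatorname{div}\sigma\|$ are bounded. Testing (5.2) with $Au$ and using $S\le C\|Au\|$ and (5.5), we obtain
$$S^2\le C(B+\Theta).\tag{5.6}$$

Testing (5.2) with $u_t$ gives
$$\tfrac12Y'+B=\tfrac12\int\partial_t[\nu(\phi)]|Du|^2-(\rho u\cdot\nabla u,u_t)-(\sigma_t,\nabla u).$$
The right side is at most $C\gamma^{1/2}Y^{1/2}(S+1)+\frac12B+C\Theta^{1/2}S$. By (5.6) and Young's inequality,
$$Y'+c(B+S^2)\le C\gamma Y+C\Theta.\tag{5.7}$$

If $d=2$, then $(\log Y)'\le C\gamma+CY\log Y$. The integrals of $\gamma$ and $Y$ over unit intervals are bounded by (5.4). Gronwall's lemma for $t\le1$ and the uniform Gronwall lemma for $t\ge1$ give $Y\le C$ on $[0,T]$.

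If $d=3$, (5.7) bounds $Y$ on $[s,s+\tau]\cap[0,T]$, where $\tau>0$ and the bound depend only on $K$ and an upper bound for $Y(s)$. Taking $s=0$ gives a local bound.

Under the hypotheses of Theorem A(3), with $\varepsilon\le1$, Jensen's inequality gives $E(t)\ge M\Psi_c(m)$. Hence $\int_0^T\|\nabla u\|^2\le C\varepsilon$ for large $n$. Choose $\tau$ to work whenever $\|\nabla u(s)\|\le L+1$. If $C\varepsilon<\tau/2$, every interval of length $\tau/2$ contains such a time $s$. Thus $Y\le C$ on $[0,T]$ for every $T$.

### Step 3: the time-weighted estimate

We work on an interval where $Y\le C$. There $S^2\le C(1+B)$. By (5.7), $\Gamma=1+B+S^2+\gamma$ has bounded integrals over unit intervals.

The coefficients of (5.2) are $H^1$ in time, so we may differentiate it using (2.2). Testing with $u_t$ gives

$$
\begin{aligned}
\tfrac12B'+\int\nu(\phi)|Du_t|^2={}&-\int\rho u\cdot\nabla\big[(u_t+u\cdot\nabla u)\cdot u_t\big]-(\rho u_t\cdot\nabla u,u_t)\\
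&-(\partial_t[\nu(\phi)]Du,Du_t)+(\sigma_t,\nabla u_t).
\end{aligned}
$$

Since $\|u\|_6+\|\nabla u\|\le C$, Hölder's and Sobolev's inequalities give

$$
\begin{aligned}
\int\rho\big(|u||u_t||\nabla u_t|+|u_t|^2|\nabla u|\big)&\le CSB^{1/2}\|\nabla u_t\|,\\
\int\big(|u||\nabla u|^2|u_t|+|u|^2|\nabla^2u||u_t|+|u|^2|\nabla u||\nabla u_t|\big)&\le CS\|\nabla u_t\|,\\
\int\big(|\phi_t||\nabla u|+|\sigma_t|\big)|\nabla u_t|&\le C\gamma^{1/2}(1+S)\|\nabla u_t\|.
\end{aligned}
$$

Therefore $B'+c\|\nabla u_t\|^2\le C\Gamma(1+B)$. Put $t_*=\min(t,1)$. Apply the uniform Gronwall lemma with $r=t_*$, then multiply the inequality by $t_*$ and integrate. We get
$$\sup_t\,t_*(B+S^2)+\sup_{\mathcal I}\int_{\mathcal I}t_*\|\nabla u_t\|^2\,dt\le C,\tag{5.8}$$
where $\mathcal I$ ranges over subintervals of length at most one.

### Step 4: the limit

By (5.8) and the Aubin–Lions lemma, a subsequence of $u_n$ converges in $V$, locally uniformly for $t>0$. Since $u_n$ is bounded in $L^\infty V$, it converges to some $u$ in $L^2V$. Hence $\rho[u_n]\to\rho[u]$ and, in the coupled case, $\phi[u_n]\to\phi[u]$.

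By (2.2),
$$(\rho\,\partial_tu_n+\rho u_n\cdot\nabla u_n,w)=\tfrac d{dt}(\rho u_n,w)-(\rho u_n,u_n\cdot\nabla w),\qquad \rho=\rho[u_n].$$
We can therefore pass to the limit in the weak form of (5.2) and in the integral of (5.3). This gives the momentum equation and (5.1). In the coupled case, adding (4.1) gives the total energy inequality. All bounds pass to the limit.

It remains to show $u\in L^1W^{2,q}$. Put $\dot u=u_t+u\cdot\nabla u$. Since $\|u\cdot\nabla u\|_{H^1}\le CS^2$, the bounds above imply
$$\rho\dot u\in L^2L^2,\qquad \sqrt t\,\dot u\in L^2H^1.\tag{5.9}$$
Let $F=-\rho\dot u-\operatorname{div}\sigma$. The mean-zero pressure satisfies $\|P\|_{H^1}\le C(\|F\|+S)$, and
$$-\Delta u+\nabla\frac{2P}\nu=\frac2\nu\Big(F+Du\nabla\nu-\frac{P\nabla\nu}\nu\Big).$$
The $L^q$ estimate for the Stokes system gives
$$\|u\|_{W^{2,q}}\le C(1+S+\|\rho\dot u\|_q),\qquad 2\le q\le6.\tag{5.10}$$
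For $q<6$ there is $\vartheta<1$ such that
$$\|\rho\dot u\|_q\le Ct^{-\vartheta/2}\,\|\rho\dot u\|^{1-\vartheta}\big(\sqrt t\,\|\dot u\|_{H^1}\big)^\vartheta.$$
By (5.9), this is the product of $t^{-\vartheta/2}\in L^2(0,T)$ and another function in $L^2(0,T)$, so it is integrable.

This proves Proposition 5.1, and it proves Theorem A on each finite interval. In the global cases, the solutions on different intervals agree by Theorem B, whose proof uses only Proposition 5.1 and Sections 2–4. The uniform bounds of Steps 1–3 do not depend on $T$. ∎

## 6. Proof of Theorem B

For two velocities write
$$U=u_1-u_2,\qquad \mathcal D(t)=\int_0^t\|\nabla U\|^2.$$
In this section constants may depend on $T$ and on the norms of the solutions.

**Lemma 6.1.** Let $(\rho_1,u_1)$ be a weak solution of $\mathrm{NS}[\phi_1]$ and $(\rho_2,u_2)$ a strong solution of $\mathrm{NS}[\phi_2]$, with the same data. Then
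$$\mathcal D(t)\le C\int_0^t\|\phi_1-\phi_2\|_{H^1}^2\,\frac{ds}s.$$

*Proof.* **The density difference.** Let $v$ be a velocity with a flow $X_v$ as in Section 2, and let $X_2$ be the flow of $u_2$. Write
$$\partial_t(X_v-X_2)=(v-u_2)\circ X_v+(u_2\circ X_v-u_2\circ X_2).$$
Since $\nabla u_2\in L^1L^\infty$, Gronwall's lemma gives
$$\|X_v(t)-X_2(t)\|_6\le C\sqrt t\,\|\nabla(v-u_2)\|_{L^2(0,t;L^2)},\tag{6.1}$$
with $C$ independent of $v$. Also
$$\int(\rho[v]-\rho_2)h=\int\rho_0(h\circ X_v-h\circ X_2).$$
Apply (2.3) and let $v\to u_1$ in $L^2V$. We obtain
$$\Big|\int(\rho_1-\rho_2)(t)\,h\Big|\le C\sqrt{t\,\mathcal D(t)}\,\|h\|_{W^{1,6/5}}.\tag{6.2}$$

**Initial traces.** Expand $\|\sqrt{\rho_i}(u_i-u_0)\|^2$. By (5.1) and the weak formulation tested with $u_0$, it tends to zero as $t\to0$ outside a null set. Moreover,
$$\|\sqrt{\rho_1}(u_2-u_0)\|^2\le\|\sqrt{\rho_2}(u_2-u_0)\|^2+\|\rho_1-\rho_2\|\,\|u_2-u_0\|_4^2\to0.$$

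**Relative energy.** For $\epsilon>0$ we have $u_2\in H^1(\epsilon,T;V)$. On $(\epsilon,t)$, test the momentum equation of $u_1$ with $u_2$ and that of $u_2$ with $U$. Apply (2.2) to $\rho_1$ and $h=|u_2|^2/2$. Combine these identities with (5.1) for $u_1$, and let $\epsilon\to0$ using the initial traces. For a.e. $t$,

$$
\begin{aligned}
\tfrac12\|\sqrt{\rho_1}U(t)\|^2+\int_0^t\!\!\int\nu(\phi_1)|DU|^2\le\int_0^t\Big[&-((\rho_1-\rho_2)\dot u_2,U)-(\rho_1U\cdot\nabla u_2,U)\\
&-((\nu(\phi_1)-\nu(\phi_2))Du_2,DU)\\
&+(\sigma_1-\sigma_2,\nabla U)\Big]ds.
\end{aligned}
$$

Here $\dot u_2=\partial_tu_2+u_2\cdot\nabla u_2$, and (R2) gives $\sqrt t\,\dot u_2\in L^2H^1$. By (6.2), the first term is bounded by
$$C\sqrt{s\,\mathcal D(s)}\,\|\dot u_2\|_{H^1}\|\nabla U\|.$$
In particular it is integrable at $s=0$, which justifies the limit $\epsilon\to0$. The second term is bounded by $\|\nabla u_2\|_\infty\|\sqrt{\rho_1}U\|^2$. Since $\|\nabla u_2\|_3\le Cs^{-1/2}$ and $\nabla\phi_i$ is bounded, the last two are bounded by
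$$Cs^{-1/2}\|\phi_1-\phi_2\|_{H^1}\|\nabla U\|.$$
Thus $y=\|\sqrt{\rho_1}U\|^2+\mathcal D$ satisfies
$$y(t)\le C\int_0^t\big(\|\nabla u_2\|_\infty+s\|\dot u_2\|_{H^1}^2\big)y\,ds+C\int_0^t\|\phi_1-\phi_2\|_{H^1}^2\frac{ds}s.$$
The coefficient of $y$ is integrable, so Gronwall's lemma applies. ∎

**Lemma 6.2.** Let $u_1,u_2$ satisfy (R2). Let $(\phi_i,\mu_i)$ satisfy (R1) and the phase equations with velocity $u_i$ and density $\rho[u_i]$. Assume the initial densities and phases agree. Then, for some nonnegative $\beta\in L^1(0,T)$,
$$\int_0^t\|\phi_1-\phi_2\|_{H^1}^2\frac{ds}s\le\int_0^t\beta\,\mathcal D\,ds.$$

*Proof.* The flows have bounded Jacobian matrices $J_i$ with bounded inverses, and $\partial_tG_i\in L^1L^\infty$. By (6.1), $\|X_1-X_2\|_6^2\le Ct\mathcal D(t)$. Next,
$$\partial_t(J_1-J_2)=(\nabla u_1\circ X_1)(J_1-J_2)+\big(\nabla U\circ X_1+\nabla u_2\circ X_1-\nabla u_2\circ X_2\big)J_2.$$
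Use (2.3) with $p=3$, the bound $u_2\in L^1W^{2,3}$, and Gronwall's lemma. This gives
$$\|J_1-J_2\|^2+\|G_1-G_2\|^2\le Ct\mathcal D(t).$$

Put $\hat\phi_i=\phi_i\circ X_i$. By Lemma 3.2,
$$Q(t):=\int_0^t\|\hat\phi_1-\hat\phi_2\|_{H^1}^2\le\int_0^ts\,\beta_0\,\mathcal D\,ds,\qquad \beta_0=C(1+\|\nabla\mu_2\|_\infty^2).$$
Here $\beta_0\in L^1$ because $\mu_2\in L^2W^{2,6}$. Integration by parts and Fubini's theorem give
$$\int_0^t\frac{Q'(s)}s\,ds\le\frac{Q(t)}t+\int_0^t\frac{Q(s)}{s^2}\,ds\le\int_0^t\beta_0\,\mathcal D\,ds.\tag{6.3}$$

Finally,
$$(\nabla\phi_1-\nabla\phi_2)\circ X_1=J_1^{-T}\nabla\hat\phi_1-J_2^{-T}\nabla\hat\phi_2+(\nabla\phi_2\circ X_2-\nabla\phi_2\circ X_1),$$
and $(\phi_1-\phi_2)\circ X_1=\hat\phi_1-\hat\phi_2+(\phi_2\circ X_2-\phi_2\circ X_1)$. By (2.3) with $p=3$,
$$\|\phi_1-\phi_2\|_{H^1}^2\le CQ'(t)+Ct\mathcal D(t).$$
Together with (6.3), this proves the lemma. ∎

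*Proof of Theorem B.* Let solution 1 be weak. By Proposition 4.1, $(\phi_1,\mu_1)=(\phi[u_1],\mu[u_1])$, so (R1) and (4.1) hold. Subtracting (4.1) from the energy inequality gives (5.1). Thus $(\rho_1,u_1)$ is a weak solution of $\mathrm{NS}[\phi_1]$.

Let solution 2 be strong, and put $T_1=\max\{t\le T:\mathcal D(t)=0\}$. By transport uniqueness and Proposition 4.1, the two solutions agree up to time $T_1$. Suppose $T_1<T$.

A strong solution satisfies (5.1) with equality, as follows by testing with $u$ on $(\epsilon,t)$ and using the initial trace. Subtract this equality at $T_1$ from (5.1) for $u_1$. It follows that $(\rho_1,u_1)$ is a weak solution of $\mathrm{NS}[\phi_1]$ starting at $T_1$, with data $(\rho_2(T_1),u_2(T_1))$. If $T_1=0$, these are the original data.

Move the time origin to $T_1$. Proposition 5.1 provides a strong solution of $\mathrm{NS}[\phi_1]$ with these data on some interval $[0,\tau]$. Lemma 6.1, with both phases equal to $\phi_1$, shows that it coincides with $(\rho_1,u_1)$. Hence $u_1$ satisfies (R2) on $[0,\tau]$.

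Both lemmas now apply to solutions 1 and 2 on $[0,\tau]$, since neither requires (1.3) at the initial time. They give
$$\mathcal D(t)\le C\int_0^t\beta\,\mathcal D\,ds.$$
So $\mathcal D=0$ on $[0,\tau]$, contradicting the definition of $T_1$. ∎

## 7. Proof of Theorem C

We may assume $\tau\le1$. Fix $s\ge\tau/2$ and work on $[s,s+2]$. All constants below are independent of $s$.

By Section 5, on this interval we have bounds for
$$u\in L^\infty H^2\cap L^2W^{2,6},\qquad u_t\in L^2V,$$
$$\phi\in L^\infty W^{2,6},\qquad \dot\phi\in L^2H^1,\qquad \mu\in L^\infty H^1\cap L^2H^2.$$
The bound for $u$ in $L^2W^{2,6}$ follows from (5.8) and (5.10).

As in [MZ], we use the exponential relation between $f'$ and $f$:
$$f'=\theta\cosh^2(f/\theta)\le\theta e^{2|f|/\theta}.$$
Since $\mu$ is bounded in $H^1$, the Brezis–Gallouet inequality [BG] gives $\|\mu\|_\infty\le C\log^{1/2}(e+\|\mu\|_{H^2})$. By Lemma 2.1(b),
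$$\Lambda:=\kappa+\|f'(\phi)\|_\infty\le C\exp\big(C\log^{1/2}(e+\|\mu\|_{H^2})\big)\le C(1+\|\mu\|_{H^2}).$$
So $\Lambda$ is bounded in $L^2(s,s+2)$.

Pass to material coordinates based at time $s$, and write $\varrho=\rho(s)$. By (3.1) and the identity $\partial_t(Du\circ X)=(Du_t+u\cdot\nabla Du)\circ X$, we have bounds for
$$G_t\in L^2L^\infty\cap L^\infty L^2,\qquad G_{tt}\in L^2L^2.$$

For $0<h<1$ put $\xi=\partial^h\phi$ and $\omega=\partial^h\mu$. Take difference quotients of the two equations in (3.2), test them with $\xi$ and $\omega$ respectively, and add. The terms $a(\xi,\omega)$ cancel:

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\sqrt\varrho\,\xi\|^2+\|\sqrt\varrho\,\omega\|^2={}&-(\partial^hG\,\nabla\mu^h,\nabla\xi)+(\partial^hG\,\nabla\phi^h,\nabla\omega)\\
&+(\varrho\,\partial^h[\Psi'(\phi)],\omega).
\end{aligned}
$$

We have no bound for $\nabla\omega$, so we correct the energy, as is done for the highest-order phase estimate in [LYZ]. Put
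$$b=(\partial^hG\,\nabla\phi^h,\nabla\mu_h).$$
Then $|b|\le C_b$ uniformly in $h$, and
$$(\partial^hG\,\nabla\phi^h,\nabla\omega)=b'-(\partial^hG_t\,\nabla\phi^h+\partial^hG\,\nabla\phi_t^h,\nabla\mu_h).$$
Since $f'$ is convex, $|\partial^h[\Psi'(\phi)]|\le(\Lambda+\Lambda^h)|\xi|$. Therefore
$$y=\tfrac12\|\sqrt\varrho\,\xi\|^2-b+C_b\ \ge\ \tfrac12\|\sqrt\varrho\,\xi\|^2$$
satisfies
$$y'\le C(\Lambda+\Lambda^h)^2y+C\|\partial^hG\|_\infty\big(\|\nabla\xi\|+\|\nabla\phi_t^h\|\big)+C\|\partial^hG_t\|.$$
The coefficient of $y$, the source terms and $y$ itself are bounded in $L^1(s,s+1)$, uniformly in $h$. The uniform Gronwall lemma bounds $y$ on $[s+\tau/2,s+1]$.

Let $h\to0$, return to Eulerian variables, and vary $s$. We obtain $\sqrt\rho\,\dot\phi\in L^\infty(\tau,\infty;L^2)$. Since $\Delta\mu=\rho\dot\phi$, it follows that $\mu\in L^\infty(\tau,\infty;H^2)$, so $\mu+\kappa\phi$ is bounded. Lemma 2.1(b) gives
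$$|\phi|\le\tanh(C/\theta)<1$$
for a.e. $t\ge\tau$, and then for all $t\ge\tau$ by continuity. ∎

## References

[AGG] H. Abels, H. Garcke, A. Giorgini, *Global regularity and asymptotic stabilization for the incompressible Navier–Stokes–Cahn–Hilliard model with unmatched densities*, Math. Ann. 389 (2024); arXiv:2209.10836.

[BG] H. Brezis, T. Gallouet, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. 4 (1980).

[CD] G. Crippa, C. De Lellis, *Estimates and regularity results for the DiPerna–Lions flow*, J. Reine Angew. Math. 616 (2008).

[CSV] T. Crin-Barat, S. Škondrić, A. Violini, *Relative energy method for weak-strong uniqueness of the inhomogeneous Navier–Stokes equations*, arXiv:2404.12858.

[D] B. Desjardins, *Regularity results for two-dimensional flows of multiphase viscous fluids*, Arch. Rational Mech. Anal. 137 (1997).

[DL] R. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).

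[DM] R. Danchin, P. B. Mucha, *The incompressible Navier–Stokes equations in vacuum*, Comm. Pure Appl. Math. 72 (2019).

[FDG] L. Fang, X. Duan, Z. Guo, *Well-posedness for a diffuse interface model of non-Newtonian two-phase flows*, arXiv:2511.08876.

[GMT] A. Giorgini, A. Miranville, R. Temam, *Uniqueness and regularity for the Navier–Stokes–Cahn–Hilliard system*, SIAM J. Math. Anal. 51 (2019).

[GT] A. Giorgini, R. Temam, *Weak and strong solutions to the nonhomogeneous incompressible Navier–Stokes–Cahn–Hilliard system*, J. Math. Pures Appl. 144 (2020).

[HSWZ] T. Hao, F. Shao, D. Wei, Z. Zhang, *Global well-posedness of inhomogeneous Navier–Stokes equations with bounded density*, arXiv:2406.19907.

[JWX] L. Jiang, J. Wu, F. Xu, *On the uniqueness of strong solution to the nonhomogeneous incompressible Navier–Stokes–Cahn–Hilliard system*, arXiv:2508.09761.

[L] J. Li, *Local existence and uniqueness of strong solutions to the Navier–Stokes equations with nonnegative density*, J. Differential Equations 263 (2017).

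[LYZ] Y. Li, J. Yin, H. Zheng, *Local existence and uniqueness for the 3D compressible Navier–Stokes/Cahn–Hilliard system with vacuum*, arXiv:2610.11193.

[MZ] A. Miranville, S. Zelik, *Robust exponential attractors for Cahn–Hilliard type equations with singular potentials*, Math. Methods Appl. Sci. 27 (2004).

[NFG] R. Nie, L. Fang, Z. Guo, *Global well-posedness of the nonhomogeneous incompressible Navier–Stokes–Cahn–Hilliard system with Landau potential*, arXiv:2409.11775.

[T] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed., Springer, 1997.

[W] *Weak martingale solutions and large deviations for a variable-density anisotropic Cahn–Hilliard–Navier–Stokes system*, arXiv:2612.01511.
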